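\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{Necessary and Sufficient Conditions for the\\[0.3ex]
Analyticity of Discrete Fragmentation Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
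\maketitle

\begin{abstract}
\noindent
We study the semigroup that solves the discrete fragmentation system in a
weighted $\ell^1$ space. Kerr, Lamb and Langer showed that it is analytic,
whatever the fragmentation rates, if every fragmentation event reduces the
weight by a fixed factor. We prove that, up to equivalence of weights, this
condition is also necessary. When it fails, there are positive rates for which
the semigroup either does not exist or is nowhere norm continuous. No
restriction is placed on the weight or on the daughter distribution. For
prescribed rates we establish analyticity under a strictly weaker condition,
which requires no reduction of the weight and applies in the space of finite
mass. This second condition is shown to be necessary for monotone rates and a
broad class of daughter distributions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a population of clusters that are built from monomers of unit mass
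and that break up independently of one another. If $u_n(t)$ is the density of
clusters containing $n$ monomers, then
\begin{equation}\label{system}
  u_n'(t)=-a_nu_n(t)+\sum_{j=n+1}^\infty a_jb_{n,j}u_j(t),
  \qquad t>0,\quad n\in\NN=\{1,2,\ldots\}.
\end{equation}
We call the numbers $a_n$ the \emph{rates}. The array $(b_{n,j})$, which gives
the mean number of $n$-mers left by the break-up of a $j$-mer, is the
\emph{daughter distribution}. The following assumption is in force throughout.

\begin{assumption}\label{ass:basic}
All $a_n$ and $b_{n,j}$ are non-negative, and $b_{n,j}=0$ for $n\ge j$.
\end{assumption}

\noindent
In some applications we also suppose that fragmentation creates no mass, i.e.
\begin{equation}\label{mass}
  \sum_{n=1}^{j-1}nb_{n,j}\le j,\qquad j\ge2.
\end{equation}
The daughter distribution is \emph{mass conserving} if equality holds for all
$j\ge2$.

A \emph{weight} is a sequence $w=(w_n)_{n=1}^\infty$ of positive numbers, and
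$\ell^1_w$ is the space of complex sequences $f$ with
$\|f\|_w\coloneqq\sum_nw_n|f_n|<\infty$. Two weights are \emph{equivalent} if
their ratio is bounded above and away from zero; they then define the same
space. When $w_n=n^p$ we write $X_{[p]}$ for $\ell^1_w$, so that $X_{[1]}$ is
the space of finite mass. The two terms on the right of \eqref{system} define
operators
\[
  (Af)_n=-a_nf_n,\qquad (Bf)_n=\sum_{j>n}a_jb_{n,j}f_j,
\]
each of which is taken on its maximal domain in $\ell^1_w$.

The closest earlier work is that of Kerr, Lamb and Langer \cite{KLL}. It is
based on the inequality
\begin{equation}\label{kappa}
  \sum_{n=1}^{j-1}w_nb_{n,j}\le\kappa w_j,\qquad j\ge2,
\end{equation}
for weights with $w_n\ge n$. They prove that $\overline{A+B}$ generates a
substochastic semigroup if $\kappa=1$, and that $A+B$ generates an analytic
semigroup if $\kappa<1$ \cite[Theorems~3.4 and~5.2]{KLL}. From this they deduce
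that every fragmentation system is analytic in some weighted space, and that
$w_n=r^n$ with $r>2$ will do when \eqref{mass} holds \cite[Theorem~5.5]{KLL}.
For $w_n=n^p$ with $p>1$, the condition $\kappa<1$ goes back to Banasiak
\cite{B12}. Analyticity matters because it allows unbounded coagulation terms
to be added to \eqref{system}; see \cite{B12} and the more recent work of Kerr
and Langer \cite{KL}.

Much less is known when \eqref{kappa} holds only with $\kappa=1$, as it does
for every mass-conserving model in $X_{[1]}$. The absence of a general
analyticity result in that space is pointed out in \cite[Section~1]{KLL}.
Analyticity has been proved there for random scission with linear rates
\cite{SLLM}, and, for the continuous equation, in the power-law case, where the
resolvent is known explicitly \cite{BLL}. In the other direction, Banasiak
\cite{B11,B12} showed that clusters which shed one monomer at a time, at rate
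$a_n=n$, give a semigroup that is not analytic on any $X_{[p]}$.

Our main result, Theorem~\ref{thm:main}, turns the sufficient condition of
\cite{KLL} into a classification. Given an arbitrary weight and an arbitrary
daughter distribution, define
\begin{equation}\label{v}
  v_j=w_j+\sum_{n=1}^{j-1}v_nb_{n,j},\qquad j\in\NN.
\end{equation}
Thus $v_j$ is the total weight of a $j$-mer and all its descendants. We prove
that
\[
  \text{\emph{the semigroup is analytic on $\ell^1_w$ for all rates}}
  \quad\Longleftrightarrow\quad \sup_j\frac{v_j}{w_j}<\infty,
\]
and that this happens exactly when \eqref{kappa} holds with $\kappa<1$ for some
equivalent weight. There is no intermediate case. If the supremum is infinite,
then, for suitable positive rates, the semigroup either fails to exist on
$\ell^1_w$ or is discontinuous in the operator norm at every time. As a
consequence, Corollary~\ref{cor:universal} identifies all weights that give
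analyticity for every system satisfying \eqref{mass}. These include $r^n$ for
each $r>1$, and all of them grow at least exponentially.

It follows that any further improvement must involve the rates, and
Theorem~\ref{thm:suff} provides one. It assumes only $\kappa=1$, together with
a bound of order $1/s$ on the mean time that a tagged cluster needs to reach a
size whose rate is at most $s$. This bound is automatic when $\kappa<1$. It
also holds in $X_{[1]}$ whenever $a_n$ is comparable to $n^\alpha$, $\alpha>0$,
and Banasiak's condition is satisfied for some $p>1$. Theorem~\ref{thm:monotone}
shows that the bound is necessary for monotone rates, under a moment condition
on the daughter distribution. For example, random scission with unbounded,
non-decreasing rates is analytic on $X_{[1]}$ if and only if $a_{mn}\ge2a_n$
for some $m$ and all large $n$. We do not claim that the bound is necessary
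for every individual system.

The proofs use the Markov chain followed by a tagged fragment, which is a
standard tool; see \cite{Bertoin}. The main difficulty is to show that
\emph{any} decreasing chain which takes many steps can be given rates that make
one of its exit times almost deterministic. For this we split the state space
by successively removing sets with small boundary, an idea taken from expander
decompositions such as that of Kun \cite{Kun}. We combine it with the usual
proof of Cheeger's inequality for Markov chains \cite{LS} and a level-set
iteration of De Giorgi type.

Section~\ref{sec:prelim} introduces the semigroup and the chain. The
sufficient condition is proved in Section~\ref{sec:suff}, and the result on
exit times in Section~\ref{sec:exit}. These are combined in
Section~\ref{sec:main} to give the classification. Monotone rates and the
space $X_{[1]}$ are the subject of Section~\ref{sec:monotone}.

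\section{Preliminaries}\label{sec:prelim}

We write $R(\lambda,G)=(\lambda I-G)^{-1}$. By \cite[Theorem~II.4.6]{EN}, a
bounded $C_0$-semigroup $(S(t))_{t\ge0}$ with generator $G$ is bounded analytic
if and only if $|\Im\lambda|\,\|R(\lambda,G)\|$ is bounded for $\Re\lambda>0$,
and in that case $t\|GS(t)\|$ is bounded for $t>0$. A semigroup is analytic if
it becomes bounded analytic on multiplication by $e^{-\omega t}$ for some
$\omega$. Integration therefore shows that every analytic semigroup satisfies
\begin{equation}\label{log}
  \|S(t')-S(t)\|\le M\log(t'/t),\qquad 0<t<t'\le1,
\end{equation}
for some constant $M$.

Let $e_j$ be the $j$th unit sequence and let $c_{00}$ be the linear span of the
$e_j$. The span of $e_1,\ldots,e_j$ is invariant under $A+B$, so matrix
exponentials define operators $S(t)=e^{t(A+B)}$ on $c_{00}$. These do not depend
on the weight. If they extend to a $C_0$-semigroup on $\ell^1_w$, we say that
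\emph{the fragmentation semigroup exists on $\ell^1_w$}; we then denote the
extension by $(S(t))_{t\ge0}$ and its generator by $G$. By uniqueness of
classical solutions, any $C_0$-semigroup generated by an extension of $A+B$ is
the fragmentation semigroup.

Suppose that \eqref{kappa} holds with $\kappa=1$. Then
\begin{equation}\label{P}
  P(j,n)\coloneqq\frac{w_nb_{n,j}}{w_j}
\end{equation}
is non-negative, has row sums at most one and vanishes for $n\ge j$. We call a
matrix with these three properties, indexed by any subset of $\NN$,
\emph{descending}. A descending matrix and a sequence of rates determine a
Markov chain $(\xi_t)_{t\ge0}$. It waits at $j$ for an exponential time with
parameter $a_j$ (for ever if $a_j=0$), and then moves to $n$ with probability
$P(j,n)$. With the remaining probability it is \emph{killed}, that is, sent to
an absorbing state $0$. The discrete-time chain with matrix $P$ is called the
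\emph{jump chain}. We write $\PP_j$ and $\EE_j$ when the initial state is $j$.
The mean number of non-zero states visited by the jump chain is
\begin{equation}\label{L}
  L_j\coloneqq\sum_{k\ge0}(P^k\one)(j).
\end{equation}
Since $L_j=1+\sum_nP(j,n)L_n$, we have $L_j=v_j/w_j$ when $P$ is given by
\eqref{P}.

The generation statements in the next lemma are contained in \cite{KLL} when
$w_n\ge n$. We give a short proof that covers all weights.

\begin{lemma}\label{lem:gen}
Let \eqref{kappa} hold with $\kappa\le1$. Then the fragmentation semigroup
exists on $\ell^1_w$ and consists of positive contractions. Moreover,
$\cD(A)\subseteq\cD(B)$ and $G=\overline{A+B}$, with $G=A+B$ if $\kappa<1$.
For $j,n\in\NN$, $W\subseteq\NN$ and $t,t'\ge0$,
\begin{gather}
  w_n\bigl(S(t)e_j\bigr)_n=w_j\,\PP_j(\xi_t=n),\label{rep}\\
  \|S(t)-S(t')\|\ge\PP_j(\xi_t\in W)-\PP_j(\xi_{t'}\in W).\label{lower}
\end{gather}
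\end{lemma}

\begin{proof}
The unit vectors $\hat e_j=e_j/w_j$ satisfy
\begin{equation}\label{basis}
  (A+B)\hat e_j=-a_j\hat e_j+a_j\sum_{n<j}P(j,n)\hat e_n .
\end{equation}
The coefficients on the right are the transition rates of $\xi$. This gives
\eqref{rep}, and shows that $S(t)$ is a positive contraction on $c_{00}$. By
density the semigroup exists, and \eqref{lower} follows from \eqref{rep}.

The space $c_{00}$ is dense and invariant, and is therefore a core for $G$
\cite[Proposition~II.1.7]{EN}. For $f\in\cD(A)$, interchanging the sums gives
$\|Bf\|_w\le\kappa\|Af\|_w$. Since $c_{00}$ is also a core for $A$, we obtain
$G=\overline{A+B}$. If $\kappa<1$, the graph norms of $A$ and $A+B$ are
equivalent, and so $A+B$ is closed.
\end{proof}

\section{A sufficient condition for analyticity}\label{sec:suff}

Let \eqref{kappa} hold with $\kappa=1$. For $s>0$, define recursively
\begin{equation}\label{tau}
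  \tau_j(s)=\begin{cases}
    0 & \text{if } a_j\le s,\\[0.5ex]
    \dfrac1{a_j}+\displaystyle\sum_{n<j}P(j,n)\tau_n(s) & \text{if } a_j>s.
  \end{cases}
\end{equation}
This is the mean time until the chain started at $j$ is killed or reaches a
state whose rate is at most $s$.

\begin{theorem}\label{thm:suff}
Let \eqref{kappa} hold with $\kappa=1$, and suppose that there are
$\Theta,s_0>0$ such that
\begin{equation}\label{slow}
  \tau_j(s)\le\frac{\Theta}{s}\qquad\text{for all } j\in\NN,\ s\ge s_0.
\end{equation}
Then $G=\overline{A+B}$ generates an analytic semigroup on $\ell^1_w$, and
\begin{equation}\label{resolvent}
  \|\lambda R(\lambda,G)\|\le2+4\Theta
  \qquad\text{for } \Re\lambda>0,\ |\lambda|\ge2s_0.
\end{equation}
\end{theorem}

\begin{proof}
Fix such a $\lambda$ and put $s=|\lambda|/2$. Let $\varphi$ be a linear
functional on $\ell^1_w$ of norm at most one, and set
\[
  z_j=\varphi\bigl(\lambda R(\lambda,G)\hat e_j\bigr),\qquad U=\sup_j|z_j|.
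\]
The number $U$ is finite because $R(\lambda,G)$ is bounded. From \eqref{basis}
we obtain
\[
  (\lambda+a_j)z_j=\lambda\varphi(\hat e_j)+a_j\sum_{n<j}P(j,n)z_n .
\]
Now $|\lambda+a_j|\ge\max\{|\lambda|,a_j\}$. Hence $|z_j|\le1+U/2$ if
$a_j\le s$, while
\[
  |z_j|\le\frac{|\lambda|}{a_j}+\sum_{n<j}P(j,n)|z_n|\qquad\text{if } a_j>s.
\]
Induction on $j$ gives $|z_j|\le1+U/2+|\lambda|\tau_j(s)$ for all $j$, and
therefore $U\le2+4\Theta$. The norm of a bounded operator on $\ell^1_w$ is the
supremum of the norms of the images of the $\hat e_j$, so \eqref{resolvent}
follows. The criterion recalled in Section~\ref{sec:prelim} now applies to
$G-2s_0I$.
\end{proof}

\begin{remark}\label{rem:KLL}
If $\kappa<1$, then induction in \eqref{tau} gives
$\tau_j(s)\le1/((1-\kappa)s)$ for all rates and all $s>0$. Together with
Lemma~\ref{lem:gen}, Theorem~\ref{thm:suff} thus contains
\cite[Theorem~5.2]{KLL}. Example~\ref{ex:scission} shows that it also applies
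in cases where no equivalent weight has $\kappa<1$.
\end{remark}

\section{Concentration of exit times}\label{sec:exit}

In this section $E$ is a finite subset of $\NN$. Matrices act on functions from
the left and on measures from the right, and we write
$\nu(g)=\sum_x\nu(x)g(x)$. The first lemma says that, for most steps
$(x,y)$ of a descending chain, the Green function with time horizon $2^k$
exceeds the one-step probability by a factor of order at most $k$. It is
essential that the constants do not depend on $E$.

\begin{lemma}\label{lem:green}
Let $\Pi$ be a descending matrix on $E$, and let $\nu$ be a strictly positive
probability measure on $E$ with $\nu\Pi\le\nu$. Let $\delta\in(0,1)$,
$k\in\NN$, $\theta=1-2^{-k}$ and $H=(I-\theta\Pi)^{-1}$. Give each pair
$(x,y)\in E^2$ the mass $\nu(x)\Pi(x,y)$. Then
\begin{equation}\label{green}
  H(x,y)\le64(k+1)\delta^{-4}\,\Pi(x,y)
\end{equation}
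outside a set of pairs of total mass at most $3\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: a partition of $E$.}
For $U\subseteq R\subseteq E$, let $\partial_RU$ be the total mass of the pairs
in $R^2$ that have exactly one entry in $U$. Put $R_1=E$. If
$R_i\ne\emptyset$, let $Q_i$ be a set of least $\nu$-measure among the
non-empty sets $Q\subseteq R_i$ with $\partial_{R_i}Q\le\delta\nu(Q)$; note
that $R_i$ itself is such a set. Then put $R_{i+1}=R_i\setminus Q_i$. The
\emph{cells} $Q_i$ form a partition of $E$, and the pairs whose entries lie in
different cells have total mass
\begin{equation}\label{cut}
  \sum_i\partial_{R_i}Q_i\le\delta.
\end{equation}
In Steps 2--4 we fix $i$ and write $Q=Q_i$, $R=R_i$.

\emph{Step 2: a Cheeger inequality.}
For $g\ge0$ let $\cE(g)=\nu\bigl(g\,(g-\theta\Pi g)\bigr)$. We claim that
\begin{equation}\label{cheeger}
  \nu(g^2\one_R)\le8\delta^{-2}\cE(g)
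\end{equation}
if either $\nu(R\cap\{g>0\})<\nu(Q)$ or $g$ vanishes outside a single point. In
the second case $\cE(g)=\nu(g^2)$, because $\Pi$ has zero diagonal, and the
claim is clear. In the first case the minimality of $Q$ gives
$\delta\nu(U)\le\partial_RU$ for each of the sets $U=R\cap\{g^2>z\}$, $z>0$.
Integration over $z$ yields
\[
  \delta\,\nu(g^2\one_R)\le\sum_{x,y\in R}\nu(x)\Pi(x,y)\,|g(x)^2-g(y)^2|.
\]
Since $\Pi\one\le\one$ and $\nu\Pi\le\nu$, we have
\begin{align*}
  \sum_{x,y\in E}\nu(x)\Pi(x,y)\bigl(g(x)-g(y)\bigr)^2
  &\le2\nu(g^2)-2\nu(g\,\Pi g)\le2\cE(g),\\
  \sum_{x,y\in R}\nu(x)\Pi(x,y)\bigl(g(x)+g(y)\bigr)^2&\le4\nu(g^2\one_R).
\end{align*}
The Cauchy--Schwarz inequality now gives \eqref{cheeger}.

\emph{Step 3: an energy bound.}
Put $f=H\one_Q$. Let $c,d>0$, let $\Lambda=E\cap(n,n']$ be an interval of $E$,
and define
\[
  g_\Lambda=\bigl(\min\{f,c+d\}-\min\{f,c\}\bigr)\one_\Lambda .
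\]
We claim that
\begin{equation}\label{energy}
  \cE(g_\Lambda)\le2d\,\nu(Q).
\end{equation}
Call $h\ge0$ \emph{excessive} if $\theta\Pi h\le h$. The function $f$ and the
positive constants are excessive, and so is the minimum of two excessive
functions. Because $\Pi$ is descending, $h\one_{(n,\infty)}$ is excessive
whenever $h$ is. On writing
$\one_\Lambda=\one_{(n,\infty)}-\one_{(n',\infty)}$, we therefore obtain
$g_\Lambda=h_1+h_2-h_3-h_4$ with excessive functions $h_r\le f$. The measure
$\sigma=\nu-\theta\nu\Pi$ is non-negative, so
\[
  \nu(h_r-\theta\Pi h_r)=\sigma(h_r)\le\sigma(f)=\nu(Q).
\]
As $0\le g_\Lambda\le d$ and
$g_\Lambda-\theta\Pi g_\Lambda\le(I-\theta\Pi)(h_1+h_2)$, this proves
\eqref{energy}.

\emph{Step 4: iteration over level sets.}
Let $U_c=R\cap\{f>c\}$ and $d=64\delta^{-3}$. Split $E$ into as few intervals
$\Lambda$ as possible, subject to the requirement that each of them either is a
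single point or satisfies $\nu(\Lambda\cap U_c)<\nu(Q)$. The union of two
adjacent intervals meets $U_c$ in a set of measure at least $\nu(Q)$, since
otherwise they could be merged. Hence there are at most
$2\nu(U_c)/\nu(Q)+1$ intervals. Each $g_\Lambda$ satisfies \eqref{cheeger} and
\eqref{energy}, and equals $d$ on $\Lambda\cap U_{c+d}$. Summing over the
intervals, we find that
\[
  d^2\nu(U_{c+d})\le16\delta^{-2}d\,\bigl(2\nu(U_c)+\nu(Q)\bigr),
\]
and hence
\[
  \nu(U_{c+d})\le\tfrac12\nu(U_c)+\tfrac\delta4\nu(Q).
\]
Moreover, $\nu(f)\le2^k\nu(Q)$, so that $\nu(U_d)\le2^k\nu(Q)/d$. After $k$
iterations we arrive at
\begin{equation}\label{level}
  \nu\bigl(Q\cap\{f>(k+1)d\}\bigr)\le\nu(U_{(k+1)d})
  \le\Bigl(\frac1d+\frac\delta2\Bigr)\nu(Q)\le\delta\nu(Q).
\end{equation}

\emph{Step 5: conclusion.}
Let $Q(x)$ be the cell that contains $x$. Summing \eqref{level} over the cells
shows that
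\begin{equation}\label{goodx}
  \sum_{y\in Q(x)}H(x,y)\le(k+1)d
\end{equation}
for all $x$ outside a set of $\nu$-measure at most $\delta$. A pair that
violates \eqref{green} has $\Pi(x,y)<\delta H(x,y)/((k+1)d)$. The violating
pairs for which \eqref{goodx} holds and $y\in Q(x)$ therefore have mass at most
$\delta$. Those for which \eqref{goodx} fails have mass at most $\delta$, and by
\eqref{cut} so do those with $y\notin Q(x)$.
\end{proof}

We now construct the rates. The exit time will be an average of $m$ additive
functionals that belong to widely separated time scales, and
Lemma~\ref{lem:green} is used to control their correlations.

\begin{proposition}\label{prop:exit}
For every $\varepsilon\in(0,1)$ there is a number $N(\varepsilon)\ge1$ with the
following property. Let $P$ be a descending matrix on a finite set $E$ such
that $\max_jL_j\ge N(\varepsilon)$. Then there are strictly positive rates on
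$E$, a state $x\in E$ and a set $W\subseteq E$ for which
\begin{equation}\label{cutoff}
  \PP_x(\xi_{1-\varepsilon}\in W)-\PP_x(\xi_{1+\varepsilon}\in W)>1-\varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $m>39\varepsilon^{-3}$ and put $\delta=1/m$. Choose an
increasing function $K:\NN\to\NN$ such that $K(k)>k$ and
\begin{equation}\label{K}
  k\log\bigl(256(K(k)+1)\delta^{-4}\bigr)\le\delta\bigl(K(k)-k\bigr),
  \qquad k\in\NN.
\end{equation}
Let $J$ be the value at $m$ of the $(m-1)$-fold iterate of $K$, and set
$N=N(\varepsilon)=4^Jm$.

\emph{Step 1: time scales.}
Take $j_0$ with $L_{j_0}\ge N$, and consider the probability measure
$\nu=L_{j_0}^{-1}\sum_{k\ge0}P^k(j_0,\cdot)$. The chain can leave the support
of $\nu$ only by being killed. We may therefore discard the other states, whose
rates are irrelevant, and assume that $\nu$ is strictly positive. The measure
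$\nu-\nu P$ is a point mass of size $1/L_{j_0}$, so $\nu P\le\nu$ and
$\nu(P^k\one)\ge1-k/N$.

For $i\in\NN$ define
\[
  \theta_i=1-2^{-i},\qquad \Gamma_i=(I-\theta_iP)^{-1},\qquad
  \Pi_i=2^{-i}P\Gamma_i=\sum_{k\ge1}2^{-i}\theta_i^{k-1}P^k .
\]
The coefficients in the last sum form a probability distribution with mean
$2^i$. Hence $\Pi_i$ is descending, $\nu\Pi_i\le\nu$ and
\begin{equation}\label{survive}
  \nu(\one-\Pi_i\one)\le2^i/N\le\delta\qquad\text{for } i\le2J.
\end{equation}
The entries of $\Gamma_i$ are non-decreasing in $i$, and the set on which they
are positive does not depend on $i$. Quotients of entries will be used only on
this set. For $i<l$ the resolvent identity reads
\begin{equation}\label{resid}
  \Gamma_l-\Gamma_i=\theta_{l-i}\Pi_i\Gamma_l .
\end{equation}
It follows that
\[
  H\coloneqq(I-\theta_{l-i}\Pi_i)^{-1}=\Gamma_l\Gamma_i^{-1}
  =I+2^{-i}\theta_{l-i}P\Gamma_l .
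\]
Off the diagonal, $P\Gamma_l$ coincides with $\Gamma_l/\theta_l$. Thus,
whenever $\Pi_i(x,y)>0$,
\[
  \frac{H(x,y)}{\Pi_i(x,y)}
  =\frac{\theta_{l-i}\theta_i}{\theta_l}\cdot\frac{\Gamma_l(x,y)}{\Gamma_i(x,y)}
  \ge\frac{\Gamma_l(x,y)}{4\Gamma_i(x,y)} .
\]
By Lemma~\ref{lem:green}, applied to $\Pi_i$, we have
\begin{equation}\label{ratio}
  \Gamma_l(x,y)\le256(l-i+1)\delta^{-4}\,\Gamma_i(x,y)
\end{equation}
outside a set of pairs on which $\nu(x)\Pi_i(x,y)$ sums to at most $3\delta$.

\emph{Step 2: selection of $m$ scales.}
For $i\le j\le l$ put
\[
  D_x(i,j,l)=\sum_y\Pi_i(x,y)\Bigl(1-\frac{\Gamma_j(x,y)}{\Gamma_l(x,y)}\Bigr),
  \qquad D(i,j,l)=\sum_x\nu(x)D_x(i,j,l).
\]
These numbers lie in $[0,1]$ and are non-increasing in $j$. Let $i,k\in\NN$.
Using $1-z\le\log(1/z)$ and telescoping, we obtain, entry by entry,
\[
  \sum_{q=k+1}^{K(k)}\Bigl(1-\frac{\Gamma_{i+q-k}}{\Gamma_{i+q}}\Bigr)
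  \le\sum_{q=k+1}^{K(k)}\log\frac{\Gamma_{i+q}}{\Gamma_{i+q-k}}
  \le k\log\frac{\Gamma_{i+K(k)}}{\Gamma_i}.
\]
The left-hand side never exceeds $K(k)-k$. By \eqref{K}, it is at most
$\delta(K(k)-k)$ at the pairs where \eqref{ratio} holds with $l=i+K(k)$.
Consequently,
\[
  \sum_{q=k+1}^{K(k)}D(i,i+q-k,i+q)\le4\delta\bigl(K(k)-k\bigr).
\]
Suppose that $K(k)\le J$. We sum over $1\le i\le2J$ and keep only the terms
with $J<i+q\le2J$. This shows that, for some $q\in\{k+1,\ldots,K(k)\}$,
\begin{equation}\label{select}
  \frac1J\sum_{l=J+1}^{2J}D(l-q,l-k,l)\le8\delta .
\end{equation}
By the definition of $J$, we can repeat this choice to obtain integers
$m=k_1<k_2<\cdots<k_m\le J$ such that \eqref{select} holds for each pair
$(k,q)=(k_{r-1},k_r)$. In view of \eqref{survive}, averaging over $l$ and $x$
now produces $l\in\{J+1,\ldots,2J\}$ and $x\in E$ such that, with $i_r=l-k_r$,
\begin{equation}\label{chosen}
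  \sum_{r=2}^mD_x(i_r,i_{r-1},l)+\sum_{r=1}^m\bigl(1-(\Pi_{i_r}\one)(x)\bigr)
  \le9m\delta=9.
\end{equation}
We fix these $l$ and $x$. Note that $l>i_1>\cdots>i_m\ge1$.

\emph{Step 3: the holding times.}
Define the measures $\gamma=\Gamma_l(x,\cdot)$ and
$\mu_r=\theta_{k_r}\Pi_{i_r}(x,\cdot)$. By \eqref{resid},
\begin{equation}\label{mu}
  \mu_r\Gamma_l=\gamma-\Gamma_{i_r}(x,\cdot).
\end{equation}
Set
\[
  V(y)=\frac1m\sum_{r=1}^m\frac{\mu_r(y)}{\gamma(y)}
\]
where $\gamma(y)>0$, and $V(y)=0$ elsewhere. Let $Y_0=x,Y_1,\ldots$ be the
discrete-time chain with matrix $\theta_lP$, whose Green function is
$\Gamma_l$. Let $\eta_0,\eta_1,\ldots$ be exponential variables of mean one,
independent of each other and of this chain. Put $\zeta=\sum_kV(Y_k)\eta_k$,
where the sum stops when the chain is killed. Since $2^{-k_r}\le\delta$, it
follows from \eqref{chosen} that
\[
  \EE\zeta=\gamma(V)=\frac1m\sum_{r=1}^m\mu_r(\one)\ge1-10\delta.
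\]
As $\EE\eta_k^2=2$, the Markov property and \eqref{mu} give
\begin{align*}
  \EE\zeta^2&=2\,\EE\sum_{k\le k'}V(Y_k)V(Y_{k'})
  =2\sum_{y,z}\gamma(y)V(y)\Gamma_l(y,z)V(z)\\
  &=\frac2{m^2}\sum_{r=1}^m\sum_{r'=1}^m\sum_z\mu_{r'}(z)
  \Bigl(1-\frac{\Gamma_{i_r}(x,z)}{\Gamma_l(x,z)}\Bigr).
\end{align*}
For $r'\le r$ we bound the sum over $z$ by one. For $r'>r$ it is at most
\[
  D_x(i_{r'},i_r,l)\le D_x(i_{r'},i_{r'-1},l).
\]
Hence, by \eqref{chosen},
\[
  \EE\zeta^2\le\frac2{m^2}\Bigl(\frac{m(m+1)}2+9m\Bigr)=1+19\delta,
\]
and so $\EE(\zeta-1)^2\le39\delta<\varepsilon^3$. The bound
$\EE(\zeta-1)^2<\varepsilon^3$ persists if a sufficiently small positive
constant is added to $V$. We make this change, so that $V>0$ on $E$.
Chebyshev's inequality then yields
\begin{equation}\label{conc}
  \PP(|\zeta-1|<\varepsilon)>1-\varepsilon.
\end{equation}

\emph{Step 4: removal of the factor $\theta_l$.}
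Let $W$ be a random subset of $E$ that contains $x$, and that contains each
other state independently with probability $\theta_l$. Given $W$, run the chain
$\xi$ from $x$, with matrix $P$, rates $1/V$ on $W$ and rates $0$ elsewhere.
Let $\zeta_W$ be the time at which it leaves $W$. It never returns to $W$
afterwards.

The states along a path are distinct. After averaging over $W$, the probability
that $\xi$ begins by visiting $x=x_0>x_1>\cdots>x_k$, and that these states all
lie in $W$, is therefore $\theta_l^k\prod_{r=1}^kP(x_{r-1},x_r)$. It follows
that the averaged law of $\zeta_W$ is the law of $\zeta$. By \eqref{conc}, there
is a fixed $W$ with $\PP_x(|\zeta_W-1|<\varepsilon)>1-\varepsilon$, and
\eqref{cutoff} holds for this set. Finally, the transition probabilities of a
finite chain depend continuously on the rates, so the zero rates can be
replaced by small positive ones.
\end{proof}

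\section{Analyticity for arbitrary rates}\label{sec:main}

We can now prove the main theorem. Neither \eqref{mass} nor \eqref{kappa} is
assumed in it.

\begin{theorem}\label{thm:main}
Let $(b_{n,j})$ be any daughter distribution, let $w$ be any weight, and define
$v$ by \eqref{v}. The following statements are equivalent.
\begin{itemize}
\item[\textup{(a)}] $\sup_jv_j/w_j<\infty$.
\item[\textup{(b)}] Some weight equivalent to $w$ satisfies \eqref{kappa} with
$\kappa<1$.
\item[\textup{(c)}] For every sequence of rates, $\cD(A)\subseteq\cD(B)$ and
$A+B$ generates an analytic semigroup on $\ell^1_w$.
\item[\textup{(d)}] For every sequence of rates, the fragmentation semigroup
exists and is analytic on $\ell^1_w$.
\item[\textup{(e)}] For every sequence of strictly positive rates, the
fragmentation semigroup exists on $\ell^1_w$, and $t\mapsto S(t)$ is continuous
in the operator norm at some $t>0$.
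\end{itemize}
\end{theorem}

\begin{proof}
If $v_j\le Cw_j$ for all $j$, then $v$ is equivalent to $w$, and
\[
  \sum_{n<j}v_nb_{n,j}=v_j-w_j\le(1-1/C)v_j .
\]
Thus (a) implies (b). Statements (c)--(e) are unaffected when $w$ is replaced
by an equivalent weight. So is (a), because $v$ depends linearly and
monotonically on $w$. That (b) implies (c) is essentially
\cite[Theorem~5.2]{KLL}, and follows from Lemma~\ref{lem:gen} and
Remark~\ref{rem:KLL}. Clearly (c) implies (d), and (d) implies (e). It remains
to deduce (a) from (e).

\emph{Step 1: reduction to $\kappa=1$.}
Define a weight $\tilde w\ge w$ by the optimal stopping recursion
\[
  \tilde w_j=\max\Bigl\{w_j,\ \sum_{n<j}\tilde w_nb_{n,j}\Bigr\}.
\]
It satisfies \eqref{kappa} with $\kappa=1$. The set $W=\{j:\tilde w_j=w_j\}$
contains $1$, and the chain associated with $\tilde w$ is never killed from a
state outside $W$. Choose $a_j=1$ for $j\in W$ and $a_j=2^j$ otherwise. From any
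initial state, the mean time needed to reach $W$ is at most
$\sum_{j\ge2}2^{-j}=1/2$. With probability at least $1/2$ the chain therefore
reaches $W$ by time $1$, and it then waits there for a further unit of time
with probability $e^{-1}$. By \eqref{rep} for the weight $\tilde w$,
\[
  \|S(1)e_j\|_w\ge\sum_{n\in W}\tilde w_n\bigl(S(1)e_j\bigr)_n
  =\tilde w_j\,\PP_j(\xi_1\in W)\ge\frac{\tilde w_j}{2e}.
\]
According to (e), $S(1)$ is bounded on $\ell^1_w$. Hence $\tilde w$ is
equivalent to $w$, and we may assume that $w$ itself satisfies \eqref{kappa}
with $\kappa=1$.

\emph{Step 2: construction of the rates.}
Suppose that (a) fails, so that the numbers $L_j=v_j/w_j$ are unbounded. Let
$\varepsilon_r=1/(r+1)$, and let $(t_r)_{r=1}^\infty$ be a sequence of positive
numbers in which every positive rational occurs infinitely often. Choose
integers $0=n_0<n_1<\cdots$ with $L_{n_r}\ge N(\varepsilon_r)+n_{r-1}$, and put
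$E_r=\{n_{r-1}+1,\ldots,n_r\}$.

The jump chain started at $n_r$ visits at most $n_{r-1}$ non-zero states outside
$E_r$, and it cannot return to $E_r$ after leaving it. The restriction of $P$
to $E_r$ therefore satisfies the hypothesis of Proposition~\ref{prop:exit} with
$\varepsilon=\varepsilon_r$. Take the rates provided by that proposition and
divide them by $t_r$. As the sets $E_r$ partition $\NN$, this defines a
sequence of strictly positive rates.

Until it leaves $E_r$, the full chain started in $E_r$ coincides with the
restricted one. Hence \eqref{lower} and \eqref{cutoff} give
\begin{equation}\label{jump}
  \bigl\|S\bigl((1-\varepsilon_r)t_r\bigr)-S\bigl((1+\varepsilon_r)t_r\bigr)\bigr\|
  >1-\varepsilon_r,\qquad r\in\NN.
\end{equation}
Thus $t\mapsto S(t)$ has oscillation at least one on every open subinterval of
$(0,\infty)$, which contradicts (e).
\end{proof}

\begin{remark}
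Suppose that \eqref{kappa} holds with $\kappa=1$. Then (a) says that the tagged
cluster passes through a bounded number of sizes on average. If this fails,
analyticity also fails for some rates with $a_n\to\infty$. Indeed, in Step~2 we
may instead take $t_r\le1/2$ so small that all rates on $E_r$ exceed $r$, and
\eqref{jump} is then incompatible with \eqref{log}.
\end{remark}

The next result is the sharp form of the second assertion of
\cite[Theorem~5.5]{KLL}.

\begin{corollary}\label{cor:universal}
The fragmentation semigroup exists and is analytic on $\ell^1_w$ for all rates
and all daughter distributions satisfying \eqref{mass} if and only if
\begin{equation}\label{universal}
  \sup_{j\in\NN}\ \frac{j}{w_j}\sum_{n=1}^j\frac{w_n}{n}<\infty.
\end{equation}
In that case its generator is $A+B$. Condition \eqref{universal} holds for
$w_n=r^n$ with any $r>1$, and it implies that $w_n\ge cr^n$ for some $c>0$ and
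$r>1$.
\end{corollary}

\begin{proof}
Put $\Sigma_j=\sum_{n\le j}w_n/n$. From \eqref{v} and \eqref{mass} we obtain
\[
  \frac{v_j}{j}\le\frac{w_j}{j}+\max_{n<j}\frac{v_n}{n},\qquad j\ge2,
\]
and hence $v_j/j\le\Sigma_j$. Equality holds when $b_{j-1,j}=j/(j-1)$ and all
other $b_{n,j}$ vanish. The first two assertions now follow from
Theorem~\ref{thm:main}.

For $w_n=r^n$, the inequality $j/(j-k)\le k+1$, $0\le k<j$, bounds the supremum
by $\sum_{k\ge0}(k+1)r^{-k}$. Finally, suppose that the supremum is at most
$C$, where $C>1$. Then $\Sigma_{j-1}\le(1-1/C)\Sigma_j$, and so
$w_j\ge\Sigma_j/C$ grows at least exponentially.
\end{proof}

\section{Monotone rates and the space of finite mass}\label{sec:monotone}

We finally decide which monotone rates give an analytic semigroup when the
tagged cluster moves in steps of order one on a suitable scale. Bounded rates
need no discussion, since $G$ is then bounded.

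Let \eqref{kappa} hold with $\kappa=1$, and let $(\rho_n)_{n=1}^\infty$ be a
strictly increasing, unbounded real sequence. Denote by $\Delta_j$ a random
variable that equals $\rho_j-\rho_n$ with probability $P(j,n)$, and $+\infty$
with the remaining probability.

\begin{assumption}\label{ass:scale}
There are constants $c,C>0$ such that
\begin{itemize}
\item[(i)] $\EE\min\{\Delta_j,1\}\ge c$ for all $j\in\NN$;
\item[(ii)] for each $z>0$, we have $\EE\bigl(\min\{\Delta_j,z\}^2\bigr)\le C^2$
for all sufficiently large $j$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:monotone}
Let \eqref{kappa} hold with $\kappa=1$, let Assumption~\ref{ass:scale} hold, and
let the rates be non-decreasing and unbounded. The following statements are
equivalent.
\begin{itemize}
\item[\textup{(a)}] There are $\beta>0$ and $n_0\in\NN$ such that $a_j\ge2a_n$
whenever $n\ge n_0$ and $\rho_j\ge\rho_n+\beta$.
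\item[\textup{(b)}] Condition \eqref{slow} holds for some $\Theta,s_0>0$.
\item[\textup{(c)}] The fragmentation semigroup is analytic on $\ell^1_w$.
\end{itemize}
Part \textup{(ii)} of Assumption~\ref{ass:scale} is needed only to deduce
\textup{(a)} from \textup{(c)}.
\end{theorem}

\begin{proof}
Assume (a), and consider the visits of the jump chain to a set of the form
$\{n:z\le\rho_n<z+\beta\}$. The steps taken at these visits, measured by $\rho$
and truncated at one, add up to at most $\beta+1$. By
Assumption~\ref{ass:scale}\,(i), the mean number of visits is at most
$(\beta+1)/c$.

Let $s>a_{n_0}$, let $m_0$ be the first index with $a_{m_0}>s$, and let
$m_{k+1}$ be the first index with $\rho_{m_{k+1}}\ge\rho_{m_k}+\beta$. Each
block $\{m_k,\ldots,m_{k+1}-1\}$ is a set of the above form, and its rates
exceed $2^ks$. Hence $\tau_j(s)\le2(\beta+1)/(cs)$, which is (b). By
Theorem~\ref{thm:suff}, (b) implies (c).

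Now suppose that (c) holds and (a) fails, and let $M$ be as in \eqref{log}. We
shall find a state from which the chain moves at almost constant speed. Fix an
integer $C_1\ge1+8C/c$, and then integers $K>8C_1$ and $q\ge1$ such that
\begin{equation}\label{constants}
  M\log\frac{K}{K-8C_1}<\frac12,\qquad 4C\Bigl(1-\frac1K\Bigr)^q<\frac c2 .
\end{equation}
Put $T=K^{2q}$ and $\beta=1+8CT$.

For $n\in\NN$, let $n'$ be the first index with $\rho_{n'}\ge\rho_n+\beta$.
Since the rates are monotone and (a) fails, $a_{n'}<2a_n$ for infinitely many
$n$. Moreover, $\Delta_j\ge\rho_j-\rho_{j-1}$, so
Assumption~\ref{ass:scale}\,(ii) with $z=2C$ shows that $\rho_j-\rho_{j-1}\le C$
for large $j$. We can therefore fix $n$ such that
\[
  T\le a_n\le a_{n'}<2a_n,\qquad \rho_{n'}\le\rho_n+\beta+C,
\]
and $\EE(\min\{\Delta_j,\beta+C\}^2)\le C^2$ for all $j>n$.

Let $\psi(j)=\max\{\rho_j-\rho_n,0\}$ and $\psi(0)=0$. For initial states
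$j\le n'$ consider the non-decreasing process
\[
  Z_t=\psi(\xi_0)-\psi(\xi_{t/a_n}),\qquad\text{and put}\quad
  d(t)=\max_{j\le n'}\EE_jZ_t .
\]
While the chain is at a state $i>n$, the process $Z$ jumps at a rate between
$1$ and $2$, by an amount distributed as $\min\{\Delta_i,\psi(i)\}$. Once the
chain is at or below $n$, it is constant. Its compensator is thus at most
$2Ct$, and the compensated martingale has variance at most $2C^2t$. Hence
\begin{equation}\label{second}
  (\EE_jZ_t^2)^{1/2}\le4Ct,\qquad t\ge1,\ j\le n'.
\end{equation}
If $\xi_0=n'$ and $1\le t\le T$, Markov's inequality shows that
$Z_t\le\beta-1$ with probability at least $1/2$. On this event $\psi\ge1$ along
the path, so the compensator is at least $ct$. It follows that
\begin{equation}\label{speed}
  \frac c2\le\frac{d(t)}t\le4C,\qquad1\le t\le T.
\end{equation}

By \eqref{constants} and \eqref{speed}, there is
$t\in\{1,K^2,\ldots,K^{2q-2}\}$ with $d(K^2t)\ge(K^2-K)d(t)$. Start the chain at
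a state $j$ at which the maximum defining $d(K^2t)$ is attained. The increments
of the sequence $(Z_{kt})_{k\ge0}$ have conditional mean at most $d(t)$. Its
Doob decomposition can therefore be written as
\[
  Z_{kt}=kd(t)+M_k-F_k,
\]
where $(M_k)$ is a martingale, $(F_k)$ is non-decreasing and $M_0=F_0=0$. For
$k\le K^2$, the choice of $t$ and $j$ gives $\EE_jF_k\le\EE_jF_{K^2}\le Kd(t)$.
Also, \eqref{second} and \eqref{speed} give
$\EE_j|M_k|\le4CKt\le(8C/c)Kd(t)$. Consequently,
\[
  \EE_j|Z_{kt}-kd(t)|\le C_1Kd(t),\qquad k\le K^2 .
\]
Put $t_1=(K^2-8C_1K)t$, $t_2=K^2t$ and $z=(K^2-4C_1K)d(t)$. By Markov's
inequality,
\[
  \PP_j(Z_{t_1}<z)\ge\tfrac34,\qquad \PP_j(Z_{t_2}<z)\le\tfrac14 .
\]
The second estimate implies that $z\le\psi(j)$, so the set
$W=\{i:\psi(j)-\psi(i)<z\}$ does not contain $0$. Now \eqref{lower} yields
$\|S(t_1/a_n)-S(t_2/a_n)\|\ge1/2$. Since $t_2\le T\le a_n$, this contradicts
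\eqref{log} and \eqref{constants}.
\end{proof}

The choice $\rho_n=\log n$ leads to a general analyticity theorem in $X_{[1]}$.
Its hypothesis \eqref{banasiak} is the one under which analyticity in the
smaller space $X_{[p]}$ was obtained in \cite{B12}.

\begin{corollary}\label{cor:X1}
Let \eqref{mass} hold, and suppose that, for some $p>1$ and $\kappa<1$,
\begin{equation}\label{banasiak}
  \sum_{n<j}n^pb_{n,j}\le\kappa j^p,\qquad j\ge2.
\end{equation}
Let the rates be non-decreasing and unbounded.
\begin{itemize}
\item[\textup{(i)}] The fragmentation semigroup is analytic on $X_{[1]}$ if
\begin{equation}\label{doubling}
  a_{mn}\ge2a_n\qquad\text{for some } m\in\NN \text{ and all large } n.
\end{equation}
It is then also analytic for all rates $\tilde a_n$, monotone or not, that
satisfy $a_n/C_0\le\tilde a_n\le C_0a_n$ for some $C_0$ and all large $n$. In
particular, this covers all rates comparable to $n^\alpha$ with $\alpha>0$.
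\item[\textup{(ii)}] Suppose, in addition, that the daughter distribution is
mass conserving and that $\sup_jj^{-q}\sum_{n<j}n^qb_{n,j}<\infty$ for some
$q<1$. Then \eqref{doubling} is also necessary for analyticity on $X_{[1]}$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $w_n=n$ and $\rho_n=\log n$. Statement (a) of Theorem~\ref{thm:monotone} is
then equivalent to \eqref{doubling}. Condition \eqref{banasiak} says that
$\EE e^{-(p-1)\Delta_j}\le\kappa$. As $1-e^{-(p-1)z}\le p\min\{z,1\}$,
Assumption~\ref{ass:scale}\,(i) holds with $c=(1-\kappa)/p$. Hence
\eqref{doubling} implies \eqref{slow} and analyticity. If $\tilde\tau_j$ is
defined by \eqref{tau} for the rates $\tilde a_n$, then induction on $j$ gives
$\tilde\tau_j(s)\le C_0\tau_j(s/C_0)$ for all $j$, provided that $s$ is large.
Thus \eqref{slow} holds for these rates too, which proves (i).

Under the hypotheses of (ii), $\Delta_j$ is finite for $j\ge2$, and
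\[
  \EE e^{(1-q)\Delta_j}=j^{-q}\sum_{n<j}n^qb_{n,j}
\]
is bounded. This implies Assumption~\ref{ass:scale}\,(ii), and
Theorem~\ref{thm:monotone} completes the proof.
\end{proof}

\begin{example}\label{ex:scission}
Let the daughter distribution be mass conserving, and suppose that
$c_1\le(j-1)b_{n,j}\le c_2$ for $n<j$, where $c_1,c_2>0$. Random scission,
$b_{n,j}=2/(j-1)$, is the basic case. We have
\[
  j^2-\sum_{n<j}n^2b_{n,j}=\sum_{n<j}n(j-n)b_{n,j}\ge\frac{c_1}6j^2,
  \qquad \sum_{n<j}b_{n,j}\le c_2,
\]
so both parts of Corollary~\ref{cor:X1} apply, with $p=2$ and $q=0$. The
semigroup is analytic on $X_{[1]}$ for $a_n=(n-1)^\alpha$ with any $\alpha>0$.
For random scission and $\alpha=1$ this was known from \cite{SLLM}; see
\cite[Example~4.3]{KLL}. On the other hand, the semigroup is not analytic for
$a_n=(\log n)^\alpha$ with any $\alpha>0$. In particular, no weight equivalent
to $w_n=n$ satisfies \eqref{kappa} with $\kappa<1$.
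\end{example}

\begin{example}\label{ex:chipping}
Suppose that clusters shed one monomer at a time, so that $b_{1,2}=2$,
$b_{1,j}=b_{j-1,j}=1$ for $j\ge3$, and all other $b_{n,j}$ vanish. Let
$w_n=n^p$ with $p\ge1$, for which \eqref{kappa} holds with $\kappa=1$, and take
$\rho_n=n$. Then $\Delta_j\ge1$, and for $j\ge3$ we have $\Delta_j=1$ with
probability $(1-1/j)^p$, which tends to one. Assumption~\ref{ass:scale}
therefore holds with $c=1$ and $C=2$. For non-decreasing, unbounded rates, the
semigroup is thus analytic on $X_{[p]}$ if and only if $a_{n+m}\ge2a_n$ for some
$m$ and all large $n$. The failure of analyticity found in \cite{B11,B12} for
$a_n=n$ consequently extends to all such rates of subexponential growth,
whereas $a_n=r^n$ gives an analytic semigroup for every $r>1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{B11}
J.~Banasiak, On an irregular dynamics of certain fragmentation semigroups,
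\emph{Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat.} \textbf{105} (2011),
361--377.

\bibitem{B12}
J.~Banasiak, Global classical solutions of coagulation--fragmentation equations
with unbounded coagulation rates, \emph{Nonlinear Anal. Real World Appl.}
\textbf{13} (2012), 91--105.

\bibitem{BLL}
J.~Banasiak, W.~Lamb and M.~Langer, Strong fragmentation and coagulation with
power-law rates, \emph{J. Engrg. Math.} \textbf{82} (2013), 199--215.

\bibitem{Bertoin}
J.~Bertoin, \emph{Random Fragmentation and Coagulation Processes}, Cambridge
University Press, Cambridge, 2006.

\bibitem{EN}
K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution
Equations}, Springer, New York, 2000.

\bibitem{KLL}
L.~Kerr, W.~Lamb and M.~Langer, Discrete fragmentation systems in weighted
$\ell^1$ spaces, \emph{J. Evol. Equ.} \textbf{20} (2020), 1419--1451;
arXiv:2003.04248.

\bibitem{KL}
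L.~Kerr and M.~Langer, Discrete coagulation--fragmentation systems in weighted
$\ell^1$ spaces, arXiv:2504.21665.

\bibitem{Kun}
G.~Kun, On sofic approximations of Property (T) groups, arXiv:1606.04471.

\bibitem{LS}
G.\,F.~Lawler and A.\,D.~Sokal, Bounds on the $L^2$ spectrum for Markov chains
and Markov processes: a generalization of Cheeger's inequality,
\emph{Trans. Amer. Math. Soc.} \textbf{309} (1988), 557--580.

\bibitem{SLLM}
L.~Smith, W.~Lamb, M.~Langer and A.~McBride, Discrete fragmentation with mass
loss, \emph{J. Evol. Equ.} \textbf{12} (2012), 181--201.

\end{thebibliography}

\end{document}
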